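# Point-finite families of dense sets and maximal resolvability in generic extensions and products

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove in ZFC that, for every uncountable κ, a space which is κ-resolvable in some c.c.c. extension is κ-resolvable after adding ℵ₁ Cohen reals. Our main theorem is that, if V = L, every space X with Δ(X) infinite has a point-finite family of Δ(X) dense sets. Consequently, adding any real to L makes every ground-model space of uncountable dispersion character maximally resolvable. Also, in L the product of any two crowded Hausdorff spaces is maximally resolvable, and the product question of Ceder and Pearson has a positive answer.

## 1. Introduction

Spaces are nonempty, and no separation axioms are assumed. Δ(X) is the least size of a nonempty open subset of X. The space X is *κ-resolvable* if some f: X → κ has all its fibres dense, and *maximally resolvable* if it is Δ(X)-resolvable. In a generic extension, X carries the topology generated by its old open sets.

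Say that X satisfies **PF(κ)** if it has dense sets $D_\alpha$ (α < κ) such that each point lies in $D_\alpha$ for only finitely many α. Define **PC(κ)** in the same way with "countably many".

### Previous results

Soukup and Stanley [SS, Theorem 2.1] proved that, if $\kappa=\mathrm{cf}([\kappa]^\omega,\subseteq)$, three conditions on a crowded space are equivalent: κ-resolvability in some c.c.c. extension, PC(κ), and κ-resolvability after adding κ Cohen reals. They asked whether the assumption on κ can be dropped (Problem 2.2).

They verified PC(ω₁), which is equivalent to their monotone ω₁-resolvability, for c.c.c. spaces with $\omega_1\le\Delta(X)\le|X|<\aleph_\omega$. They asked whether the upper bound can be dropped (Problem 3.4). Under V = L they obtained ω-resolvability after one Cohen real (Theorem 1.6(2)).

When the nonempty open sets form a uniform ultrafilter on κ, PF(κ) says that the ultrafilter is regular. Extending work of Prikry and Jensen, Donder [Do] proved that all uniform ultrafilters are regular in L and in the core model.

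Ceder and Pearson [CP] asked in 1967 whether the product of a maximally resolvable crowded space with any space is maximally resolvable. Consistent counterexamples were obtained from a measurable cardinal by Eckertson and by Juhász, Soukup and Szentmiklóssy; see [JSS]. Problem 3.8 of [JSS] asks whether there is a counterexample in ZFC.

Lipin [L1] proved that the product of two countable crowded Hausdorff spaces is maximally resolvable. Under GCH he proved the same for factors with |X| = Δ(X) and |Y| = Δ(Y) whose sizes are equal successor cardinals or consecutive cardinals; the latter case goes back to Malykhin. Further ZFC results on ω-resolvability of products are in [L2].

### New results

**Theorem A (ZFC).** *For every space X and every uncountable cardinal κ, the following are equivalent.*

1. *X is κ-resolvable in some c.c.c. extension.*
2. *X satisfies PC(κ).*
3. *X is κ-resolvable after adding ℵ₁ Cohen reals.*

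This solves Problem 2.2 of [SS] and lowers the number of Cohen reals from κ to ℵ₁. The proof is short. The main work goes into the next theorem.

**Theorem B (V = L).** *Every space X with Δ(X) infinite satisfies PF(Δ(X)).*

This extends Donder's theorem in L from ultrafilters to all spaces. It also answers Problem 3.4 of [SS] positively in L, even without the c.c.c. assumption.

**Theorem C (V = L).** *For every space X and every uncountable cardinal κ, the following are equivalent.*

1. *κ ≤ Δ(X).*
2. *X is κ-resolvable in some c.c.c. extension.*
3. *X is κ-resolvable in every generic extension containing a new real.*

*Moreover, one Cohen real makes every ground-model space with infinite Δ maximally resolvable.*

**Theorem D (V = L).** *The following products are maximally resolvable.*

1. *X × Y, if Δ(X) is uncountable and Δ(Y) is infinite.*
2. *X × Y, if Y is maximally resolvable and Δ(Y) is infinite.*
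3. *The product of any two crowded Hausdorff spaces.*
4. *Any product of infinitely many spaces, each with at least two points.*

By (2), there is no ZFC counterexample to the Ceder–Pearson question. The question is therefore independent of ZFC, relative to a measurable cardinal. We do not determine whether a counterexample has the full consistency strength of a measurable.

**Sharpness.** Relative to a measurable cardinal, one Cohen real does not suffice in Theorem A, and Theorems B and C are not provable in ZFC [SS, Theorems 1.6(1) and 1.5]. The equivalence in Theorem C fails for κ = ω, since selective ultrafilters still generate ultrafilters after Sacks forcing [BL]. In Theorem D(3), "Hausdorff" cannot be weakened to "T₁": under CH, Malykhin found a countable crowded T₁ space whose square is not 4-resolvable (see [L1]).

**Sources of ideas.** Obtaining point-finite families from descending functions follows Kanamori [Ka]. The final dichotomy in Section 4 is modelled on Ketonen's and Jensen's arguments about nonregular ultrafilters; see [Ke, Do]. Lemma 3.1 uses the club construction from Jensen's proof of square [Je]. Classifying ordinals by their collapsing levels is in the spirit of [FM]. The two parts of Proposition 2.2 are related to [BJ, Theorem 6.2.2] and [JSS, Lemma 3.9].

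## 2. Theorem A and the applications of Theorem B

**Lemma 2.1.** *If every nonempty open subset of X contains a nonempty open subspace satisfying PF(κ), then X satisfies PF(κ). The same holds for κ-resolvability.*

*Proof.* Take a maximal disjoint family of such subspaces and unite their α-th dense sets, for each α. ∎

**Proof of Theorem A.** (1)⇒(2). Let p force that $\dot f:X\to\kappa$ has dense fibres. Put
$$D_\alpha=\{x:\text{some }q\le p\text{ forces }\dot f(x)=\alpha\}.$$
These sets are dense, and the family is point-countable by the c.c.c.

(2)⇒(3). Reindex a witnessing family as $\langle D_{\alpha,\xi}:\alpha<\kappa,\ \xi<\omega_1\rangle$. For each x choose ℓ(x) < ω₁ and $e_x:\omega\to\kappa$ such that $x\in D_{\alpha,\xi}$ implies ξ ≤ ℓ(x) and $\alpha\in\operatorname{ran}e_x$. Add ℵ₁ Cohen reals as a generic g: ω₁ → ω with finite conditions, and put
$$f(x)=e_x(g(\ell(x))).$$
Let a condition p, a nonempty ground-model open set U and α < κ be given. Choose ξ above dom p and $x\in U\cap D_{\alpha,\xi}$. Then ℓ(x) ∉ dom p, so some extension of p forces f(x) = α. Thus all fibres of f are dense.

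(3)⇒(1) is trivial. ∎

If Y satisfies PF(ω), there is m: Y → ω with infinite image on every nonempty open set. Indeed, let m(y) be the largest index of a witnessing dense set containing y, or 0 if there is none.

**Proposition 2.2 (ZFC).** *Suppose X satisfies PF(κ) and $\kappa\ge2^{\aleph_0}$.*

*(a) X is κ-resolvable in every generic extension containing a new real.*

*(b) X × Y is κ-resolvable whenever Y satisfies PF(ω).*

*Proof.* (a) Index the dense sets as $D_{\alpha,T}$, where α < κ and $T\subseteq2^{<\omega}$ is a perfect tree. For each x and each of the finitely many pairs with $x\in D_{\alpha,T}$, choose a node s(x,α,T) ∈ T. Make the nodes chosen for the same x pairwise incomparable.

Let $r\in2^\omega$ be new. Put f(x) = α if some s(x,α,T) is an initial segment of r, and f(x) = 0 if there is no such α.

Fix α and a nonempty ground-model open set U. Let R be the ground-model tree of nodes extending no s(x,α,T) with $x\in U\cap D_{\alpha,T}$. Since each $D_{\alpha,T}$ meets U, the tree R has no perfect subtree in the ground model. So its Cantor–Bendixson derivation ends with the empty tree. Any branch of R in an extension is isolated in one of the derivatives, and hence is old. Thus r is not a branch of R, and f(x) = α for some x ∈ U.

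(b) Take m: Y → ω as above. Index the dense subsets of X as $D_{\alpha,B}$, where α < κ and $B\in[\omega]^\omega$. For each x choose distinct numbers n(x,α,B) ∈ B, one for each pair with $x\in D_{\alpha,B}$. Put f(x,y) = α if m(y) = n(x,α,B) for some B, and f(x,y) = 0 if there is no such α.

Given α and a nonempty open rectangle U × V, take B = m[V] and $x\in U\cap D_{\alpha,B}$. Then f(x,y) = α for some y ∈ V. ∎

**Proof of Theorem C from B.** CH holds in L, so (1)⇒(3) follows from Proposition 2.2(a). Cohen forcing gives (3)⇒(2), and preservation of cardinals gives (2)⇒(1). For the last assertion only Δ(X) = ω remains. In that case, if g: ω → ω is Cohen and m is as above, g∘m has dense fibres. ∎

**Proof of Theorem D from B.** Note that Δ(X × Y) = Δ(X)·Δ(Y).

For (1), apply Proposition 2.2(b), putting the factor with larger Δ first.

Part (2) is trivial if Δ(X) ≤ Δ(Y), and follows from (1) otherwise.

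For (3), by (1) we may assume Δ(X) = Δ(Y) = ω. Every nonempty open subset of X × Y contains an open rectangle U × V with |U| = Δ(U) and |V| = Δ(V). If both sides are countable, it is ω-resolvable by Lipin's theorem quoted above [L1, Theorem 2.1]. Otherwise it is ω-resolvable by (1). Apply Lemma 2.1.

For (4), split the index set into two infinite parts. Both subproducts have uncountable Δ, so (1) applies. ∎

## 3. Three lemmas about L

Assume V = L for the rest of the paper. For an ordinal d, $d^+$ is the least cardinal above d. A *partial map from d* is a function whose domain is a subset of d.

### 3.1. Fine structure

We use the hierarchy $J_\beta$, with $J_\beta\cap\mathrm{Ord}=\omega\beta$, and its basic properties. In particular, condensation holds, and the subsets of $J_\beta$ in $J_{\beta+1}$ are those definable over $J_\beta$. The hierarchy and satisfaction for set structures are uniformly Σ₁ over limit levels. The notation $\Sigma_n(M)$ allows parameters.

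Let $N^n_\beta=(J_{\rho^n_\beta},A^n_\beta)$ be the amenable structure given by the n-th projectum and standard code, with $N^0_\beta=(J_\beta,\emptyset)$. We need the following facts from [Je]; see also [De, Chapter VI].

- **(J1)** For n ≥ 1, $\rho^n_\beta$ is the least ρ such that some $\Sigma_n(J_\beta)$ partial map from ωρ is onto $J_\beta$.
- **(J2)** A subset of $J_{\rho^n_\beta}$ is $\Sigma_1(N^n_\beta)$ if and only if it is $\Sigma_{n+1}(J_\beta)$.
- **(J3)** If $\bar N=(J_{\bar\rho},\bar A)$ is amenable and $\pi:\bar N\to N^n_\beta$ is Σ₀-elementary, then $\bar N=N^n_{\bar\beta}$ for some $\bar\beta$, and π extends to a $\Sigma_n$-elementary map $\tilde\pi:J_{\bar\beta}\to J_\beta$.
- **(J4)** Amenable structures $N=(J_\rho,A)$ have Σ₁ Skolem functions $h_N$, defined by a single parameter-free Σ₁ formula.

A limit ordinal β *has a type* if there is a largest γ < β with $J_\gamma\models\mathrm{ZF}^-$. The type is 1 if this $J_\gamma$ satisfies "there is a largest cardinal, and it is a successor cardinal". Otherwise the type is 0.

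If β and η are limits, β has type m, and $J_\beta$ embeds Σ₁-elementarily into $J_\eta$, then η has type m. This is because the nonexistence of a later ZF⁻ level is a Π₁ statement.

Let d be an infinite ordinal. Call θ > d *d-good* if ωθ = θ and every nonempty element of $J_\theta$ is the range of a function on d belonging to $J_\theta$. Limits of d-good ordinals are d-good.

For m < 2, let $S_m(d)$ be the set of d-good θ for which there is a limit ordinal β > θ of type m such that:

- **(S1)** $J_\beta$ contains no partial map from d onto θ;
- **(S2)** some $\Sigma_1(J_\beta)$ partial map from d is onto $J_\beta$.

**Lemma 3.1.** *For every limit ordinal $\theta<d^+$ there are m < 2 and an unbounded C ⊆ θ such that no limit point of C below θ belongs to $S_m(d)$.*

*Proof.* This is trivial if cf θ = ω or if $S_0(d)\cap\theta$ is bounded in θ. So assume that cf θ > ω and that the d-good ordinals are club in θ. Then θ is d-good.

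Let β ≥ θ be least such that some cofinal partial map from d into θ is definable over $J_\beta$ with parameters. No such map belongs to $J_\beta$. Let n be least such that some such map g is $\Sigma_{n+1}(J_\beta)$, and write $N=N^n_\beta=(J_\rho,A)$.

We have ρ ≥ θ. Otherwise n ≥ 1 and ωρ < θ, and then goodness and (J1) give a $\Sigma_n(J_\beta)$ partial map from d onto θ. Hence, by (J2), g is $\Sigma_1(N)$ in a parameter p. Let p also code d, and code θ if θ < ρ.

For $u\in J_\rho$, let $g_u$ be the part of g ∩ (u × u) whose Σ₁ definition has a witness in u. By amenability $g_u\in J_\rho$, so its range is bounded in θ. If ρ were a successor, $J_\rho$ would be the union of an increasing ω-sequence of its elements, giving cf θ = ω. So ρ is a limit. The maps $g_{J_\eta}$, η < ρ, then show that cf ρ = cf θ > ω.

Choose a club E ⊆ ρ of limit ordinals η such that:

- $p\in J_\eta$, and $N_\eta=(J_\eta,A\cap J_\eta)$ is amenable;
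- η > θ if θ < ρ, and η is d-good if θ = ρ.

We can arrange that at most one type occurs in E. If the ZF⁻ levels are bounded below ρ, remove an initial segment of E. Otherwise keep only limits of such levels. Fix m such that no member of E has type m.

For η ∈ E let
$$Y_\eta=h_{N_\eta}[\omega\times(d^{<\omega}\times\{p\})]\prec_{\Sigma_1}N_\eta .$$
These sets increase continuously along E, and their union contains ran g. Each nonzero $\zeta\in Y_\eta\cap\theta$ is the range of a function on d in $Y_\eta$. Hence $\theta_\eta=Y_\eta\cap\theta$ is an ordinal. It is the range of a partial map from d in $J_\rho$, because $h_{N_\eta}\in J_\rho$ and θ is d-good. So $\theta_\eta<\theta$, and $C=\{\theta_\eta:\eta\in E\}$ is club in θ.

We show that $C\cap S_m(d)=\emptyset$. Suppose that $\bar\theta=\theta_\eta\in S_m(d)$, with witness β′. Let $\pi:\bar N=(J_{\bar\rho},\bar A)\to N_\eta$ invert the collapse of $Y_\eta$. Then $\bar N$ is amenable and π is Σ₀-elementary into N. Take $\bar\beta$ and $\tilde\pi$ from (J3). We have $d<\bar\theta\le\bar\rho\le\bar\beta$.

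The Skolem function of $\bar N$ yields a $\Sigma_1(\bar N)$ partial map from d onto $\bar\theta$. By (J2) this map lies in $J_{\bar\beta+1}$, so $\beta'\le\bar\beta$ by (S1).

Suppose $\beta'<\bar\beta$. By (S2), $J_{\bar\beta}$ contains a partial map f from d onto $\bar\theta$.

- If θ < ρ, then $\pi(\bar\theta)=\theta$. So $\tilde\pi(f)\in J_\beta$ is a partial map from d onto θ, which is impossible.
- If θ = ρ, then $\bar\rho=\bar\theta<\bar\beta$, so n ≥ 1. Composing f with the map in (J1) gives $\bar\rho\le d$, which is also impossible.

Thus $\beta'=\bar\beta$. Now (S2) gives $\rho^1_{\bar\beta}\le d<\rho^n_{\bar\beta}$, which forces n = 0. So π embeds $J_{\beta'}$ Σ₁-elementarily into $J_\eta$. Hence η has type m, a contradiction. ∎

### 3.2. Hulls and chains

Fix an uncountable cardinal κ and put $P=L_{\kappa^+}=H_{\kappa^+}$. For e ≤ κ and p ∈ P, let H(e,p) ≺ P be the set of elements definable in P from p and ordinals below e. Note that κ ∈ H(e,p).

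Write p ≼ q if p ∈ H(κ,q). This is a preorder in which any κ elements have an upper bound, namely a sequence listing them. If p ≼ q, then H(e,p) ⊆ H(e,q) for all sufficiently large e < κ.

A *chain* is a sequence $\langle p_\alpha:\alpha\le\kappa\rangle$ in P with $p_\alpha\in H(\alpha+1,p_\beta)$ whenever α < β. Thus
$$H(e,p_\alpha)\subseteq H(e,p_\beta)\quad\text{if }\alpha\le\beta\text{ and }\alpha<e.\tag{1}$$
For Φ: P → P, a *Φ-chain* is a chain with $\Phi(p_\alpha)\preccurlyeq p_{\alpha+1}$ for all α < κ.

Call Y ≺ P a *(d,c)-hull* if ω ≤ d < c ≤ κ, c ∈ Y and Y ∩ c = d. Then c is a regular uncountable cardinal: otherwise Y would contain a cofinal map from some ordinal below d into c, and its range would lie in d. Also $Y\cap L_{c^+}\prec L_{c^+}$.

Put $\theta(Y)=\operatorname{otp}(Y\cap c^+)$, and let
$$\pi_Y:L_{\theta(Y)}\to L_{c^+}$$
invert the collapse of $Y\cap L_{c^+}$. This map has critical point d and sends d to c. Hence θ(Y) is d-good, and d is regular and uncountable in $L_{\theta(Y)}$.

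If Y ⊆ Y′ are (d,c)-hulls, then $\pi_Y\subseteq\pi_{Y'}$. Indeed, each nonempty $y\in Y\cap L_{c^+}$ is the range of some f ∈ Y with domain c, so y ∩ Y′ = f[d] ⊆ Y. In particular, θ is continuous on increasing unions of (d,c)-hulls.

**Lemma 3.2.** *Let p ∈ P, Φ: P → P and m < 2. There is a Φ-chain with $p_0=p$ and the following property. If ξ ≤ d is a limit ordinal and $Y=\bigcup_{\alpha<\xi}H(d,p_\alpha)$ is a (d,c)-hull, then $\theta(Y)\in S_m(d)$.*

*Proof.* Let $\Omega=\kappa^{++}$ if m = 1, and $\Omega=(\kappa^{+\omega})^+$ if m = 0. For 0 < α < κ put $M_\alpha=J_{\Omega+\omega\alpha}$. The largest ZF⁻ level in $M_\alpha$ is $J_\Omega$, since a later one would contain Ω + Ω. So Ω + ωα has type m.

Let a = (Ω,κ,P,Φ,p). Let $K_\alpha(e)\prec M_\alpha$ consist of the elements definable in $M_\alpha$ from a and ordinals below e. For 0 < α < κ, define $p_\alpha:\omega\times\kappa^{<\omega}\to P$ as follows. If the k-th formula defines an element of P over $M_\alpha$ from s and a, then $p_\alpha(k,s)$ is that element. Otherwise it is 0. Then $p_\alpha\in P$, and
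$$K_\alpha(e)\cap P\subseteq H(e,p_\alpha)\qquad(e\le\kappa).\tag{2}$$
Put $p_0=p$ and $p_\kappa=\langle p_\alpha:\alpha<\kappa\rangle$.

For α < β < κ, the objects $p_\alpha$, $\Phi(p_\alpha)$ and (if α > 0) $M_\alpha$ are definable in $M_\beta$ from α and a. By (2), we have a Φ-chain. If also α < d, then $H(d,p_\alpha)$ and (if α > 0) $K_\alpha(d)$ are contained in $K_\beta(d)$.

Let ξ, d, c and Y be as in the statement, and put $K=\bigcup_{0<\alpha<\xi}K_\alpha(d)$. The inclusions above give K ∩ P = Y.

We have $K\prec_{\Sigma_1}M_\xi$. Indeed, a Σ₁ statement true in $M_\xi$, with parameters in K, holds in $M_\alpha$ for all large α < ξ, and so has a witness in some $K_\alpha(d)$. Moreover, every element of K is Σ₁-definable in $M_\xi$ from a and ordinals below d, since each index α < ξ is itself below d.

Collapse K to $J_\beta$. Every element of K belongs to some $M_\alpha\in K$, so β is a limit. The image of $J_\Omega$ witnesses that β has type m. The collapse sends c to d and $c^+$ to θ(Y), so β > θ(Y) and (S1) holds. Every element of $J_\beta$ is Σ₁-definable from the image of a and ordinals below d. Since θ(Y) is d-good, (J4) gives (S2). ∎

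For a (d,c)-hull Y, let
$$W(Y)=\{Z\in\mathcal P(d)\cap L_{\theta(Y)}:d\in\pi_Y(Z)\}.$$
The next lemma is a form of Kunen's argument for obtaining indiscernibles from an amenable ultrafilter.

**Lemma 3.3.** *Let d be a regular cardinal, and let Y ⊆ Y′ be (d,c)-hulls with θ(Y) < θ(Y′). Then $W(Y)\cap y\notin L_{\theta(Y)}$ for some $y\in L_{\theta(Y)}$.*

*Proof.* Suppose not. Write $N=L_{\theta(Y)}$ and W = W(Y).

We show by induction on n that every $f:[d]^n\to2$ in N has a homogeneous set in W. The case n = 0 is trivial. Given $f:[d]^{n+1}\to2$ in N, let f′(s) be the i for which {ζ > max s : f(s ∪ {ζ}) = i} ∈ W. Our supposition gives f′ ∈ N. The set
$$Z=\{\zeta<d:\ f(s\cup\{\zeta\})=f'(s)\text{ for all }s\in[\zeta]^n\}$$
satisfies $d\in\pi_Y(Z)$, so Z ∈ W. Intersect it with a set in W homogeneous for f′.

Apply this to the truth values in $L_d$ of each formula. We get sets $Z_k\in W$ (k < ω) whose intersection I is a set of indiscernibles for $L_d$.

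In $L_{\theta(Y')}$ there is a surjection e: d → N. Write $Z_k=e(i_k)$. Since V = L and d is regular and uncountable, $\langle i_k:k<\omega\rangle\in L_d$. Therefore $\langle Z_k:k<\omega\rangle\in L_{\theta(Y')}$, and $d\in\pi_{Y'}(I)$. So I is unbounded in d, and hence uncountable.

By Silver's theorem, an uncountable set of indiscernibles for a limit level of L implies that $0^\#$ exists [J, Chapter 18]. This contradicts V = L. ∎

## 4. Proof of Theorem B

### Step 1. Reductions

Every nonempty open set contains a nonempty open U with |U| = Δ(U). So, by Lemma 2.1, we may assume |X| = Δ(X) = κ and X ⊆ κ. If κ = ω, the sets X ∖ n witness PF(ω). Assume κ > ω.

The sets whose complement has size less than κ form a filter of dense sets. Extend it to a maximal filter $\mathcal F$ of dense sets, and refine the topology by declaring the members of $\mathcal F$ open. Nonempty open sets still have size κ. If D is dense in the new topology, then D ∩ F is dense in the old one for each $F\in\mathcal F$, so $D\in\mathcal F$. It suffices to prove PF(κ) for the new topology. Thus we may assume that **every dense set is open**.

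Suppose PF(κ) fails. By Lemma 2.1 we may pass to an open subspace and assume:

(∗) No nonempty open subspace of X satisfies PF(κ).

The dense sets form a filter, and every set with empty interior is nowhere dense. Write *a.e.* for "on a dense set". Sets of size less than κ are nowhere dense.

All these assumptions pass to nonempty open subspaces. To *shrink X* means to replace it by such a subspace. Given a finite partition of X, we can shrink X to lie in one piece.

We use P, H and ≼ from §3.2.

**Lemma 4.1.** *Let $B_q\subseteq X$ (q ∈ P), with $B_q\setminus B_r$ nowhere dense whenever q ≼ r. Then either some $B_q$ is dense, or there is a nonempty open U such that every $B_q\cap U$ is nowhere dense.*

*Proof.* Take a maximal disjoint family of nonempty open sets, each contained in some $B_q$. If the second alternative fails, its union is dense. The family has at most κ members, so the corresponding q's have an upper bound r. Then $B_r$ is dense. ∎

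**Lemma 4.2.** *Let $u_q:X\to\mathrm{Ord}$ (q ∈ P) satisfy the following.*

*(a) Either $u_q\le u_r$ a.e. for all q ≼ r, or $u_q\ge u_r$ a.e. for all q ≼ r.*

*(b) For every chain there are dense sets $G_\alpha$ such that the sets $\{x\in G_\alpha:u_{p_\alpha}(x)\ne u_{p_{\alpha+1}}(x)\}$, α < κ, form a point-finite family.*

*Then the family stabilizes: there is p such that, for each q ≽ p, $u_q=u_p$ a.e.*

*Proof.* It suffices to show that each nonempty open U has a nonempty open subset on which the family stabilizes. We can then take a maximal disjoint family of such subsets and an upper bound of their parameters.

Suppose this fails for U. Fix p. Let $B_q=\{x\in U:u_q(x)\ne u_p(x)\}$ for q ≽ p, and $B_q=\emptyset$ for other q. By (a), Lemma 4.1 applies in U. It gives Φ(p) such that $u_q\ne u_p$ a.e. on U for each q ≽ Φ(p). Applying (b) to a Φ-chain, which exists by Lemma 3.2, shows that U satisfies PF(κ). This contradicts (∗). ∎

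### Step 2. Attaching hulls to points

Let $d_q(x)$ be the least e with x ∈ H(e+1,q). Then $d_q(x)\le x<\kappa$. For γ < κ, the set $\{d_q<\gamma\}$ is contained in H(γ,q), which has size less than κ. So $d_q\ge\gamma$ a.e. It follows that $d_r\le d_q$ a.e. whenever q ≼ r.

Given a chain, let $G_\alpha$ be the dense set where both $d_{p_\alpha}$ and $d_{p_{\alpha+1}}$ exceed α. By (1), if α < β and $x\in G_\alpha$, then
$$d_{p_\beta}(x)\le d_{p_{\alpha+1}}(x)\le d_{p_\alpha}(x).$$
Since there is no infinite descending sequence of ordinals, condition (b) of Lemma 4.2 holds. So the family stabilizes at some p′.

Put $d=d_{p'}$, and shrink X so that d ≥ ω everywhere. Define
$$H_q(x)=H(d(x),q).$$
For every γ < κ we have d > γ a.e. Hence $H_q(x)\subseteq H_r(x)$ a.e. whenever q ≼ r. By (1), for every chain and every x,
$$\langle H_{p_\alpha}(x):\alpha\le d(x)\rangle\text{ is increasing.}\tag{3}$$

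If $d_q(x)=d(x)$, then x belongs to H(d(x)+1,q) but not to H(d(x),q). Therefore $d(x)\notin H_q(x)$. This holds a.e. for each q ≽ p′.

Let $c_q(x)\le\kappa$ be the least ordinal in $H_q(x)$ that is at least d(x). It can only decrease as the hull grows. By (3), Lemma 4.2 applies with $G_\alpha=\{d>\alpha\}$. So this family stabilizes at some $p^*\succcurlyeq p'$. Put $c=c_{p^*}$. Then
$$\text{for each }q\succcurlyeq p^*,\quad H_q(x)\text{ is a }(d(x),c(x))\text{-hull for a.e. }x.\tag{4}$$

For all q and x define
$$\theta_q(x)=\operatorname{otp}\big(H_q(x)\cap c(x)^+\big)<d(x)^+ .$$
This is nondecreasing as a function of $H_q(x)$. Moreover,
$$\text{for each }q\text{ there is }r\succcurlyeq q\text{ with }\theta_q<\theta_r\text{ everywhere.}\tag{5}$$
To see this, take $r=(q,H(\kappa,q),p^*)$. The hull $H_r(x)$ includes $H_q(x)$ and contains c(x). So it contains the ordinal $\sup(H(c(x),q)\cap c(x)^+)+1$. This ordinal is below $c(x)^+$ and above every member of $H_q(x)\cap c(x)^+$.

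### Step 3. A least upper bound

Call an ordinal-valued function f a *bound on U* if, for every q, $\theta_q\le f$ a.e. on U. A *bound* is a bound on X. The function $d^+:x\mapsto d(x)^+$ is a bound.

**Lemma 4.3.** *After shrinking X, there is a bound $\tau\le d^+$ such that*
$$\text{if }g<\tau\text{ a.e., then for some }q,\ \ g<\theta_q\text{ a.e.}\tag{6}$$

*Proof.* It suffices to find a bound $\tau\le d^+$ and a nonempty open U such that no nonempty open U′ ⊆ U carries a bound strictly below τ. After shrinking to U, (6) follows from Lemma 4.1 applied to the sets $\{g<\theta_q\}$.

Suppose there are no such τ and U. By gluing over a maximal disjoint family of open sets, for every bound $f\le d^+$ we obtain a bound g with g < f a.e.

We construct a chain, bounds $f_\beta$, and dense sets $A_\beta\subseteq\{d>\beta+1\}$ (β < κ) such that
$$\alpha<\beta,\quad x\in A_\alpha\cap A_\beta,\quad f_\alpha(x)\ge\theta_{p_{\beta+1}}(x)\quad\Longrightarrow\quad f_\beta(x)<f_\alpha(x).\tag{7}$$
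If β is zero or a limit, put $p_\beta=\langle p_\alpha:\alpha<\beta\rangle$.

Suppose that β ≤ κ, and that $p_\beta$ and all $f_\alpha,A_\alpha$ with α < β are defined. Put
$$s_\beta(x)=\{\alpha<\beta:x\in A_\alpha\text{ and }f_\alpha(x)\ge\theta_{p_\beta}(x)\}.$$
If α < α′ are both in $s_\beta(x)$, then α′+1 < d(x). So (1) gives $\theta_{p_{\alpha'+1}}(x)\le\theta_{p_\beta}(x)\le f_\alpha(x)$, and (7) gives $f_{\alpha'}(x)<f_\alpha(x)$. Hence $s_\beta(x)$ is finite.

If β < κ, let $u_q(x)$ be the least member of the finite set
$$\{f_\alpha(x):\alpha\in s_\beta(x)\}\cup\{d(x)^+\}$$
that is at least $\theta_q(x)$. For fixed x, this takes finitely many values and is nondecreasing in $H_q(x)$. By (3) and Lemma 4.2, the family stabilizes at some p.

Put $p_{\beta+1}=(\langle p_\alpha:\alpha\le\beta\rangle,p)$ and $u=u_{p_{\beta+1}}$. Then u is a bound: given q, take r above q and p, and note that $\theta_q\le\theta_r\le u_r=u$ a.e. Choose a bound $f_\beta$ with $f_\beta<u$ a.e., and put
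$$A_\beta=\{x:d(x)>\beta+1\text{ and }f_\beta(x)<u(x)\}.$$
Under the hypotheses of (7) we have $\alpha\in s_\beta(x)$, and so $u(x)\le f_\alpha(x)$. Thus (7) holds, and the construction is complete.

The sets $\{x\in A_\alpha:f_\alpha(x)\ge\theta_{p_\kappa}(x)\}$, α < κ, are dense because each $f_\alpha$ is a bound. They form a point-finite family because each $s_\kappa(x)$ is finite. This contradicts (∗). ∎

By (5), $\theta_q<\tau$ a.e. for each q. Apply (6) to the function equal to τ − 1 where τ is a successor and to 0 elsewhere. It follows that τ is a.e. a limit ordinal. Shrink X so that τ is a limit everywhere, and either $\tau<d^+$ everywhere or $\tau=d^+$ everywhere.

### Step 4. The contradiction

In both cases we will choose a chain with $p_0=p^*$. For such a chain, put
$$G=\{x:H_{p_\kappa}(x)\text{ is a }(d(x),c(x))\text{-hull and }\theta_{p_\kappa}(x)<\tau(x)\}.$$
This set is dense, by (4). For x ∈ G, the ordinal d(x) is a limit, and for α < d(x) we have
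$$c(x)\in H_{p_0}(x)\subseteq H_{p_\alpha}(x)\subseteq H_{p_\kappa}(x).$$
So these $H_{p_\alpha}(x)$, and their increasing unions, are (d(x),c(x))-hulls.

**Case 1: $\tau<d^+$.** By Lemma 3.1, choose m(x) < 2 and an unbounded $C_x\subseteq\tau(x)$ with no limit point below τ(x) in $S_{m(x)}(d(x))$. Shrink X so that m(x) = m is constant.

For each q, the function $x\mapsto\min(C_x\setminus\theta_q(x))$ is defined and less than τ a.e. By (6), choose Φ(q) such that, for each r ≽ Φ(q),
$$C_x\cap[\theta_q(x),\theta_r(x))\ne\emptyset\quad\text{a.e.}$$
Take the Φ-chain given by Lemma 3.2 for $p^*$ and m. The sets
$$D_\alpha=\{x\in G:\alpha<d(x)\text{ and }C_x\cap[\theta_{p_\alpha}(x),\theta_{p_{\alpha+1}}(x))\ne\emptyset\}\qquad(\alpha<\kappa)$$
are dense. By (∗), some x lies in $D_{\alpha_n}$ for a strictly increasing sequence $\langle\alpha_n:n<\omega\rangle$.

Put $\xi=\sup_n\alpha_n\le d(x)$ and $Y=\bigcup_{\alpha<\xi}H_{p_\alpha}(x)$. Then $\theta(Y)=\sup_n\theta_{p_{\alpha_n}}(x)$ is a limit point of $C_x$, and $\theta(Y)\le\theta_{p_\kappa}(x)<\tau(x)$. But $\theta(Y)\in S_m(d(x))$ by Lemma 3.2. This contradicts the choice of $C_x$.

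**Case 2: $\tau=d^+$.** First, d(x) is a regular cardinal a.e. To see this, choose $g(x)<d(x)^+$ such that, if cf d(x) < d(x), a map witnessing this belongs to $L_{g(x)}$. By (6), $g<\theta_q$ a.e. for some $q\succcurlyeq p^*$. By (4), d(x) is a.e. regular in $L_{\theta_q(x)}$, so a.e. there is no such map.

Let $q\succcurlyeq p^*$. For a.e. x, the set $W(H_q(x))$ is defined. It is a subset of $L_{\theta_q(x)}$, and so belongs to $L_{d(x)^+}$. By (6), choose Φ(q) such that, for each r ≽ Φ(q),
$$W(H_q(x))\in L_{\theta_r(x)}\quad\text{a.e.}$$
Define Φ arbitrarily elsewhere, and take a Φ-chain with $p_0=p^*$.

By (5), choose $r\succcurlyeq p_\kappa$ with $\theta_{p_\kappa}<\theta_r$. Let G′ be the dense set of x ∈ G such that d(x) is regular and $H_r(x)$ is a (d(x),c(x))-hull including $H_{p_\kappa}(x)$. The sets
$$D_\alpha=\{x\in G':\alpha<d(x)\text{ and }W(H_{p_\alpha}(x))\in L_{\theta_{p_{\alpha+1}}(x)}\}\qquad(\alpha<\kappa)$$
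are dense. By (∗), some x lies in $D_{\alpha_n}$ for a strictly increasing sequence $\langle\alpha_n:n<\omega\rangle$.

Put $Y_n=H_{p_{\alpha_n}}(x)$ and $Y=\bigcup_nY_n$. Each $W(Y_n)$ belongs to $L_{\theta(Y)}$. Any $y\in L_{\theta(Y)}$ lies in some $L_{\theta(Y_n)}$, and then
$$W(Y)\cap y=W(Y_n)\cap y\in L_{\theta(Y)}.$$
This contradicts Lemma 3.3 with $Y'=H_r(x)$.

Both cases are impossible, so Theorem B is proved. ∎

## References

Numbering in [SS], [JSS] and [L1] refers to the arXiv versions.

[BJ] T. Bartoszyński, H. Judah, *Set Theory: On the Structure of the Real Line*, A K Peters, 1995.

[BL] J. Baumgartner, R. Laver, Iterated perfect-set forcing, *Ann. Math. Logic* 17 (1979), 271–288.

[CP] J. Ceder, T. Pearson, On products of maximally resolvable spaces, *Pacific J. Math.* 22 (1967), 31–45.

[De] K. Devlin, *Constructibility*, Springer, 1984.

[Do] H.-D. Donder, Regularity of ultrafilters and the core model, *Israel J. Math.* 63 (1988), 289–322.

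[FM] M. Foreman, M. Magidor, Mutually stationary sequences of sets and the non-saturation of the non-stationary ideal on $P_\kappa(\lambda)$, *Acta Math.* 186 (2001), 271–300.

[J] T. Jech, *Set Theory*, third edition, Springer, 2003.

[Je] R. B. Jensen, The fine structure of the constructible hierarchy, *Ann. Math. Logic* 4 (1972), 229–308.

[JSS] I. Juhász, L. Soukup, Z. Szentmiklóssy, On resolvability of products, arXiv:2205.14896.

[Ka] A. Kanamori, Weakly normal filters and irregular ultrafilters, *Trans. Amer. Math. Soc.* 220 (1976), 393–399.

[Ke] J. Ketonen, Nonregular ultrafilters and large cardinals, *Trans. Amer. Math. Soc.* 224 (1976), 61–73.

[L1] A. Lipin, Resolvability in products and squares, arXiv:2505.18704.

[L2] A. Lipin, Resolvability in products of spaces of small cardinality, arXiv:2512.00415.

[SS] L. Soukup, A. Stanley, Resolvability in c.c.c. generic extensions, *Comment. Math. Univ. Carolin.* 58 (2017), 519–529; arXiv:1702.00326.
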